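\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}

\title{A short proof of exponential convergence of the Sinkhorn algorithm for entropy martingale optimal transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

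\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Kazeykina, Ren and Wang that the martingale Sinkhorn iteration converges exponentially fast in relative entropy. The marginals are compactly supported and in strict convex order, and the initial support lies in the relative interior of the convex hull of the terminal support. The cost need only be bounded and measurable. A covering argument shows that the conditional laws of an iterate are comparable with each other, uniformly along the iteration. Testing the next entropy projection against one explicit martingale coupling then shows that the terminal-marginal error contracts at every step. Existence of the optimizer and convergence of the couplings both follow from this contraction, with no stability estimate and no regularity of the potentials.
\end{abstract}

\tableofcontents

\section{Introduction}

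Martingale optimal transport goes back to the work on model-independent option prices in \cite{BHP,GHT}. Its entropic version (EMOT) asks for the martingale coupling of two given marginals that is closest in relative entropy to a reference measure. Dual attainment for this problem is proved in \cite{NW} on the real line, and in \cite{CMS} in any dimension under a constraint qualification.

The Sinkhorn algorithm for EMOT was proposed in \cite{DeMarch}. Its exponential convergence for compactly supported marginals on the line is proved in \cite{CCRW}, assuming that some martingale coupling has bounded log-density. The authors of \cite{EL} treat general linear constraints, with uniform bounds on the iterates as a hypothesis. The recent paper \cite{BLS} studies a different algorithm, in which the martingale multiplier is updated by a gradient step. It allows bounded costs and non-convex supports, and derives a linear rate from the constraint qualification of \cite{CMS}, coercivity estimates and a Polyak--\L ojasiewicz inequality.

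This note concerns the main theorem of Kazeykina, Ren and Wang \cite[Theorem~2.10]{KRW}, which gives exponential convergence of the Sinkhorn couplings in relative entropy in any dimension. Their proof first bounds the terminal potentials modulo affine functions, by following consecutive updates at record times in a common gauge. Lipschitz estimates on the three potentials then yield an optimizer by compactness. Finally, a stability theorem compares this optimizer with the iterates.

We replace these stages by two observations. The first concerns a single iterate. Its conditional laws are, up to bounded factors, tilts of one measure by affine functions $\ell_x$. If the slopes spread over a distance $L$, then $O(L^d)$ of the $\ell_x$ approximate all the others. As a result, the convex function $u=\sup_x\ell_x$ satisfies $\int u\dd(\nu-\mu)=O(\log L)$, where $\mu,\nu$ are the prescribed marginals. Strict convex order forces this integral to be of order $L$, so $L$ is bounded. Hence an iterate $\pi$ with terminal marginal $\nu'$ satisfies $\pi\ge q\,\mu\otimes\nu'$ for a fixed $q>0$. The second observation is that
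\[
\pi+q\,\mu\otimes(\nu-\nu')
\]
is then again a martingale coupling. Using it as a competitor in the next projection shows that $H(\nu'\mid\nu)$ shrinks by the factor $1-q$. The iterates are therefore Cauchy, and their limit is the optimizer. The argument does not need the convexity of the terminal support or the Lipschitz continuity of the cost assumed in \cite{KRW}. As in that paper, the rate is not explicit, because strict convex order is used through a compactness argument.

Several ingredients are borrowed. From \cite{KRW} we keep the decreasing functional $\Phi_n$ and its decrement, the use of the fact that $\nu-\nu'$ annihilates affine functions, and the idea of contradicting strict convex order with a rescaled convex limit. A related compactness argument appears in \cite[Theorem~2.9]{CMS}. The envelope $\sup_x\ell_x$ is a familiar device in martingale duality \cite{BNT}. Bounding the integral of a supremum of densities by a covering number is classical in universal coding \cite{Shtarkov,CBL}. It is also well known that a Doeblin minorization makes a Markov kernel contract entropy \cite{Raginsky}, and this is applied to the ordinary Sinkhorn algorithm in \cite{ADM}. That argument relies on each half-step preserving a conditional law, which the martingale half-step does not do. The competitor above gets around this obstacle. No result of these papers is used without proof.

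Section~\ref{sec:main} fixes the setting and states the results, and Section~\ref{sec:identities} contains two standard lemmas. The two observations are proved in Sections~\ref{sec:uniform} and~\ref{sec:contraction}, and Section~\ref{sec:convergence} concludes. The appendix, which the main proof does not use, recovers the other results stated in \cite[Section~2]{KRW}.

\section{Main results}\label{sec:main}

Let $\mu,\nu$ be Borel probability measures on $\R^d$, and put
\[
\X:=\operatorname{supp}\mu,\qquad \Y:=\operatorname{supp}\nu,\qquad \K:=\operatorname{conv}\Y .
\]
We write $\M(\mu,\cdot)$ for the set of probability measures $\gamma$ on $\X\times\Y$ with first marginal $\mu$ such that $\int\zeta(x)\cdot(y-x)\dd\gamma=0$ for all bounded Borel $\zeta:\X\to\R^d$. Those with second marginal $\nu$ form $\M(\mu,\nu)$. The relative entropy $H(P\mid Q)$ equals $\int\log(\mathrm dP/\mathrm dQ)\dd P$ if $P\ll Q$, and $+\infty$ otherwise. Given a reference measure $R$, the EMOT problem reads
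\begin{equation}\label{eq:emot}
\inf_{\gamma\in\M(\mu,\nu)}H(\gamma\mid R).
\end{equation}

\begin{assumption}[Supports, cost and strict convex order]\label{ass:main}
\leavevmode
\begin{enumerate}
\item \textbf{Geometry.} Both supports are compact, and $\X$ is contained in the relative interior of $\K$.
\item \textbf{Bounded cost.} $R=e^{-c}\,\mu\otimes\nu$ is a probability measure, where $c:\X\times\Y\to\R$ is Borel and $C_c:=\sup|c|<\infty$.
\item \textbf{Strict convex order.} The barycenters of $\mu$ and $\nu$ agree, and $\int u\dd\mu<\int u\dd\nu$ whenever $u:\K\to\R$ is continuous, convex and not affine.
\end{enumerate}
\end{assumption}

Assumptions~2.1 and~2.4 of \cite{KRW} describe the special case in which $\Y=\K$ and $c$ is uniformly Lipschitz in each variable.

\begin{remark}[Reduction of dimension]\label{rem:dimension}
If $\K$ is a point, then $\X\times\Y$ carries only one probability measure and all our statements are trivial. Otherwise we take the affine hull of $\K$ as the ambient space; components of the multipliers $h^n$ below that are normal to it play no role. We may thus assume that $\X\subset\operatorname{int}\K$, and in particular that $\Y$ lies in no hyperplane. Set $D:=\operatorname{diam}\K$, and fix $\rho>0$ such that $\overline B(x,\rho)\subset\K$ for all $x\in\X$.
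\end{remark}

\begin{definition}[Martingale Sinkhorn iteration]\label{def:iteration}
Start from $\varphi^0=0$, $\psi^0=0$, $h^0=0$. For $n\ge0$, $x\in\X$ and $y\in\Y$, determine $h^{n+1}(x)\in\R^d$, $\varphi^{n+1}(x)$ and $\psi^{n+1}(y)$, in this order, by
\begin{align}
0&=\int(y-x)\,e^{-\psi^n(y)-h^{n+1}(x)\cdot(y-x)-c(x,y)}\,\nu(\mathrm dy),\label{eq:h}\\
\varphi^{n+1}(x)&=\log\int e^{-\psi^n(y)-h^{n+1}(x)\cdot(y-x)-c(x,y)}\,\nu(\mathrm dy),\label{eq:phi}\\
\psi^{n+1}(y)&=\log\int e^{-\varphi^{n+1}(x)-h^{n+1}(x)\cdot(y-x)-c(x,y)}\,\mu(\mathrm dx).\label{eq:psi}
\end{align}
\end{definition}

We check in Section~\ref{sec:identities} that these equations have unique solutions, which are bounded and Borel for each $n$. Imposing them only almost everywhere, as in \cite{KRW}, therefore changes the potentials only on null sets.

\begin{definition}[Half-steps and their densities]\label{def:halfsteps}
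Let $\ell^n_x$ be the affine function $\ell_x^n(y):=-\varphi^n(x)-h^n(x)\cdot(y-x)$. For $n\ge0$ and $m\in\{n,n+1\}$, set
\[
\pi^{m,n}(\mathrm dx,\mathrm dy):=e^{\ell^m_x(y)-\psi^n(y)-c(x,y)}\,\mu(\mathrm dx)\,\nu(\mathrm dy).
\]
Denote by $p_n$ and $k_n$ these densities for $\pi^{n+1,n}$ and $\pi^{n+1,n+1}$, respectively, and by $\nu_n=s_n\nu$ the second marginal of $\pi^{n+1,n}$.
\end{definition}

Equations \eqref{eq:h} and \eqref{eq:phi} say exactly that
\begin{equation}\label{eq:rows}
p_n(x,\cdot)\,\nu\ \text{ is a probability measure with barycenter $x$, for every }x\in\X,
\end{equation}
so $\pi^{n+1,n}\in\M(\mu,\cdot)$. Equation \eqref{eq:psi} gives
\begin{equation}\label{eq:columns}
s_n=\int p_n(x,\cdot)\,\mu(\mathrm dx)=e^{\psi^{n+1}-\psi^n},\qquad
k_n=\frac{p_n}{s_n},\qquad \int k_n(x,\cdot)\,\mu(\mathrm dx)=1,
\end{equation}
so $\pi^{n+1,n+1}$ has second marginal $\nu$. As $\pi^{0,0}=R$, all half-steps are probability measures.

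We begin with a comparison between the conditional laws in \eqref{eq:rows}.

\begin{theorem}[Uniform comparison of conditional laws]\label{thm:comparison}
Under Assumption~\ref{ass:main}, there is $q\in(0,1)$ such that
\[
p_n(x,y)\ge q\,p_n(x',y)\qquad\text{for all }n\ge0,\ x,x'\in\X,\ y\in\Y .
\]
In particular, $q\le k_n\le 1/q$.
\end{theorem}

The same constant is a contraction rate for the terminal marginals.

\begin{theorem}[Contraction of the marginal error]\label{thm:contraction}
Under Assumption~\ref{ass:main}, with $q$ as above and for every $n\ge0$,
\[
H(\nu_{n+1}\mid\nu)\le H(\pi^{n+2,n+1}\mid\pi^{n+1,n+1})\le(1-q)\,H(\nu_n\mid\nu).
\]
\end{theorem}

Summing a geometric series then gives the main result. It contains \cite[Theorem~2.10]{KRW}, together with the existence and uniqueness of the optimizer appearing there.

\begin{theorem}[Exponential convergence in relative entropy]\label{thm:main}
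Under Assumption~\ref{ass:main}, problem \eqref{eq:emot} has a finite value and exactly one minimizer $\pi^\star$. For some $\alpha\in(0,1)$,
\[
H(\pi^\star\mid\pi^{n+1,n})\le\alpha^n\,H(\pi^\star\mid\pi^{1,0}),\qquad n\ge0 .
\]
\end{theorem}

\section{Well-posedness and entropy identities}\label{sec:identities}

The first lemma of this section is the usual mean parametrization of an exponential family. The second rests on Csisz\'ar's Pythagorean identity \cite{Csiszar}. Both have counterparts in \cite{KRW}.

\begin{lemma}[Affine tilting]\label{lem:tilt}
Let $x\in\X$ and let $f:\Y\to[-M,M]$ be Borel. There is exactly one affine function $\ell$ such that $e^{\ell-f}\nu$ is a probability measure with barycenter $x$. It satisfies $|\nabla\ell|+\max_\K|\ell|\le C(M)$, where $C(M)$ does not depend on $x$ or $f$.
\end{lemma}

\begin{proof}
The function $(z,\theta)\mapsto\int(\theta\cdot(y-z))_+\,\nu(\mathrm dy)$ is continuous on $\X\times\mathbb S^{d-1}$, and it is positive because $\X\subset\operatorname{int}\K$. Let $\kappa>0$ be its minimum, and put
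\[
Z(b):=\int e^{b\cdot(y-x)-f(y)}\,\nu(\mathrm dy),\qquad b\in\R^d .
\]
The conditions on $\ell$ mean that $\ell(y)=b\cdot(y-x)-\log Z(b)$ with $\nabla Z(b)=0$. The function $Z$ is smooth, and strictly convex since $\Y$ lies in no hyperplane. From $e^t\ge t_+$ we get $Z(b)\ge e^{-M}\kappa|b|$, while $Z(0)\le e^M$. So $Z$ has exactly one critical point, its minimizer, and there $|b|\le e^{2M}/\kappa$ and $|\log Z(b)|\le M+D|b|$.
\end{proof}

Taking $f=\psi^n+c(x,\cdot)$, we see by induction that the potentials in Definition~\ref{def:iteration} are uniquely determined and bounded for each $n$. They are also Borel. Indeed, $Z(b)$ is then Borel in $x$; the minimizer lies in a given closed ball $B$ if and only if $\inf_BZ=\inf_{\R^d}Z$; and both infima may be taken over countable dense sets.

\begin{lemma}[Entropy identities]\label{lem:entropy}
Let $\Phi_n:=\int\varphi^{n+1}\dd\mu+\int\psi^n\dd\nu$. For every $n\ge0$:
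\begin{enumerate}
\item[(a)] $H(\pi^{n+1,n}\mid\pi^{n,n})\le H(\gamma\mid\pi^{n,n})$ for all $\gamma\in\M(\mu,\cdot)$;
\item[(b)] $\Phi_n-\Phi_{n+1}\ge H(\nu\mid\nu_n)$ and $\Phi_n\le0$;
\item[(c)] $H(\gamma\mid\pi^{n+1,n})=H(\gamma\mid R)+\Phi_n$ for all $\gamma\in\M(\mu,\nu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\log(\mathrm dP/\mathrm dQ)$ is bounded, then $H(\gamma\mid Q)=H(\gamma\mid P)+\int\log(\mathrm dP/\mathrm dQ)\dd\gamma$ in $[0,\infty]$. We use this with $P=\pi^{n+1,n}$ and $\gamma\in\M(\mu,\cdot)$, so that the terms containing $h^n$ or $h^{n+1}$ integrate to zero. The choice $Q=R$ gives (c). The choice $Q=\pi^{n,n}$ gives
\[
H(\gamma\mid\pi^{n,n})=H(\gamma\mid\pi^{n+1,n})+\int(\varphi^n-\varphi^{n+1})\dd\mu .
\]
The right side is smallest at $\gamma=\pi^{n+1,n}$, which proves (a). This choice of $\gamma$ also shows that $\int\varphi^n\dd\mu$ is nonincreasing in $n$. By \eqref{eq:columns}, $\int(\psi^n-\psi^{n+1})\dd\nu=H(\nu\mid\nu_n)\ge0$. Since $\varphi^0=\psi^0=0$, (b) follows.
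\end{proof}

\section{Uniform estimates}\label{sec:uniform}

The next proof looks at one iterate at a time. Apart from the form of $p_n$, it uses only \eqref{eq:rows} and the inequality $\Phi_n\le0$.

\begin{proof}[Proof of Theorem~\ref{thm:comparison}]
Fix $x_0\in\X$. For a given $n$, abbreviate $\ell_x=\ell_x^{n+1}$ and $h=h^{n+1}$, and set
\[
L_n:=\sup_{x\in\X}|h(x)-h(x_0)|,\qquad u_n:=\sup_{x\in\X}\ell_x .
\]
Both are finite, since the potentials are bounded for each $n$.

\emph{Comparison of two tilts.}
By \eqref{eq:rows}, for $x,x'\in\X$,
\begin{equation}\label{eq:tangent}
0\le H\bigl(p_n(x,\cdot)\nu\mid p_n(x',\cdot)\nu\bigr)\le\ell_x(x)-\ell_{x'}(x)+2C_c .
\end{equation}
The affine function $\ell_{x'}-\ell_x$ has gradient $h(x)-h(x')$, so
\begin{equation}\label{eq:two-tilts}
\ell_{x'}\le\ell_x+2C_c+D\,|h(x)-h(x')|\qquad\text{on }\K .
\end{equation}
Hence $p_n(x',y)\le e^{4C_c+2DL_n}p_n(x,y)$. It therefore suffices to prove that $(L_n)$ is bounded. The bounds on $k_n$ then follow by integrating in $x'$ or in $x$ against $\mu$.

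\emph{Covering the slopes.}
Choose a maximal family $x_1,\dots,x_N\in\X$ with $|h(x_i)-h(x_j)|>1$ for $i\ne j$. The balls of radius $\frac12$ around the $h(x_i)$ are disjoint and lie in a ball of radius $L_n+\frac12$, so $N\le(1+2L_n)^d$. Every value of $h$ is within distance $1$ of some $h(x_i)$, so \eqref{eq:two-tilts} gives $u_n\le\max_i\ell_{x_i}+2C_c+D$ on $\K$. By Jensen's inequality and \eqref{eq:rows},
\[
\exp\int(u_n-\psi^n)\dd\nu
\le\int e^{u_n-\psi^n}\dd\nu
\le e^{3C_c+D}\sum_{i=1}^N\int p_n(x_i,\cdot)\dd\nu
=e^{3C_c+D}N .
\]
On $\X$ we have $u_n(x)\ge\ell_x(x)=-\varphi^{n+1}(x)$. As $\Phi_n\le0$, we obtain
\begin{equation}\label{eq:gap}
\int u_n\dd(\nu-\mu)\le\int(u_n-\psi^n)\dd\nu+\Phi_n\le3C_c+D+d\log(1+2L_n).
\end{equation}

\emph{Rescaling.}
Suppose that $L_n\to\infty$ along a subsequence. The functions $v_n:=(u_n-\ell_{x_0})/L_n$ are convex, nonnegative and $1$-Lipschitz. By \eqref{eq:tangent}, each $\ell_x-\ell_{x_0}$ is at most $2C_c$ at $x_0$ and at least $-2C_c$ at $x$. It is thus at least $\rho|h(x)-h(x_0)|-2C_c$ at some point of $\overline B(x,\rho)\subset\K$. Taking suprema over $x$ yields
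\[
v_n(x_0)\le\frac{2C_c}{L_n},\qquad \max_\K v_n\ge\rho-\frac{2C_c}{L_n}.
\]
By the Arzel\`a--Ascoli theorem, a further subsequence converges uniformly on $\K$ to a continuous convex function $v\ge0$ with $v(x_0)=0$ and $\max_\K v\ge\rho$. A nonnegative affine function that vanishes at an interior point is zero, so $v$ is not affine. On the other hand, $\int\ell_{x_0}\dd(\nu-\mu)=0$ because the barycenters agree. Dividing \eqref{eq:gap} by $L_n$ therefore gives $\int v\dd(\nu-\mu)\le0$ in the limit, which contradicts strict convex order.
\end{proof}

\begin{corollary}[Bounded densities]\label{cor:bounded}
There is $A\ge1$ such that $p_n$, $k_n$ and $s_n$ take values in $[1/A,A]$ for every $n\ge0$.
\end{corollary}

\begin{proof}
We know that $|\log k_n|\le\log(1/q)$. Moreover, $p_{n+1}(x,\cdot)=e^{\ell}k_n(x,\cdot)$ with $\ell=\ell_x^{n+2}-\ell_x^{n+1}$ affine. By \eqref{eq:rows} and Lemma~\ref{lem:tilt} with $f=-\log k_n(x,\cdot)$, we have $|\ell|\le C(\log(1/q))$ on $\K$. Finally, $\log p_0$ is bounded, and $s_n$ is an average of $p_n$.
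\end{proof}

\section{A contraction estimate}\label{sec:contraction}

Lemma~\ref{lem:entropy}(a) bounds the entropy of a martingale half-step by that of any competitor in $\M(\mu,\cdot)$. We take $\pi^{n+1,n}$ and correct a fraction $q$ of its marginal error, in the same way for every $x$.

\begin{proof}[Proof of Theorem~\ref{thm:contraction}]
Let
\[
\gamma:=\pi^{n+1,n}+q\,\mu\otimes(\nu-\nu_n).
\]
Its density with respect to $\mu\otimes\nu$ is $g=q+(k_n-q)s_n$, which is positive because $k_n\ge q$. By \eqref{eq:rows}, $\nu_n$ has the barycenter of $\mu$, and hence that of $\nu$. Adding $q(\nu-\nu_n)$ to $p_n(x,\cdot)\nu$ thus changes neither its mass nor its barycenter, so $\gamma\in\M(\mu,\cdot)$.

The ratio $g/k_n$ is the convex combination of $1$ and $s_n$ with weights $q/k_n$ and $1-q/k_n$. Convexity of $t\log t$ gives $g\log(g/k_n)\le(k_n-q)\,s_n\log s_n$. We integrate first in $x$, using \eqref{eq:columns}, and apply Lemma~\ref{lem:entropy}(a):
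\[
H(\pi^{n+2,n+1}\mid\pi^{n+1,n+1})\le H(\gamma\mid\pi^{n+1,n+1})\le(1-q)\int s_n\log s_n\dd\nu=(1-q)\,H(\nu_n\mid\nu).
\]
The two measures on the left have second marginals $\nu_{n+1}$ and $\nu$. Passing to marginals does not increase relative entropy, which gives the remaining inequality.
\end{proof}

\section{Exponential convergence}\label{sec:convergence}

To pass from the marginals to the couplings, we use that entropy is comparable to a squared distance for bounded densities. By Taylor's formula, for $a,b>0$ we have $a\log(a/b)-a+b=(a-b)^2/(2\xi)$ with $\xi$ between $a$ and $b$. Hence, if $f,g$ are probability densities with respect to a measure $m$ and take values in $[1/A,A]$, then
\begin{equation}\label{eq:L2}
\frac1{2A}\|f-g\|_{L^2(m)}^2\le H(fm\mid gm)\le\frac A2\|f-g\|_{L^2(m)}^2 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $A$ be as in Corollary~\ref{cor:bounded}. Write $\varepsilon_n:=H(\nu_n\mid\nu)$, and let $\|\cdot\|$ be the norm of $L^2(\mu\otimes\nu)$.

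\emph{The limit.}
Since $p_n/k_n=s_n$, we have $H(\pi^{n+1,n}\mid\pi^{n+1,n+1})=\varepsilon_n$. By Theorem~\ref{thm:contraction} and \eqref{eq:L2}, both $\|p_n-k_n\|$ and $\|p_{n+1}-k_n\|$ are at most $\sqrt{2A\varepsilon_n}$, and
\[
\sum_{j\ge n}\|p_{j+1}-p_j\|\le2\sqrt{2A\varepsilon_n}\,\sum_{i\ge0}(1-q)^{i/2}\le\frac4q\sqrt{2A\varepsilon_n}.
\]
So $p_n$ converges in $L^2$ to a density $p^\star$ with values in $[1/A,A]$. Put $\pi^\star:=p^\star\,\mu\otimes\nu$. The constraints defining $\M(\mu,\cdot)$ pass to the limit, and $s_n\to1$ in $L^2(\nu)$ because $\varepsilon_n\to0$. Thus $\pi^\star\in\M(\mu,\nu)$, and $H(\pi^\star\mid R)<\infty$ since $\log p^\star$ and $c$ are bounded. Applying \eqref{eq:L2} to $p^\star$ and $p_n$, and then to $s_n$ and $1$ in both orders, gives
\begin{equation}\label{eq:error}
E_n:=H(\pi^\star\mid\pi^{n+1,n})\le\frac{16A^2}{q^2}\,\varepsilon_n\le\frac{16A^4}{q^2}\,H(\nu\mid\nu_n).
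\end{equation}

\emph{The rate.}
By Lemma~\ref{lem:entropy}(c), Lemma~\ref{lem:entropy}(b) and \eqref{eq:error},
\[
E_n-E_{n+1}=\Phi_n-\Phi_{n+1}\ge H(\nu\mid\nu_n)\ge\frac{q^2}{16A^4}\,E_n .
\]
Hence $E_n\le\alpha^nE_0$ with $\alpha:=1-q^2/(16A^4)\in(0,1)$.

\emph{Optimality.}
For $\gamma\in\M(\mu,\nu)$, Lemma~\ref{lem:entropy}(c) gives
\[
H(\gamma\mid R)-H(\pi^\star\mid R)=H(\gamma\mid\pi^{n+1,n})-E_n\qquad\text{for all }n .
\]
Since $E_n\to0$, the left side is nonnegative. If it vanishes, then $H(\gamma\mid\pi^{n+1,n})\to0$. In that case $\pi^{n+1,n}\to\gamma$ in total variation by Pinsker's inequality, and so $\gamma=\pi^\star$.
\end{proof}

\appendix

\section{Potentials and marginals}

Theorems~2.7--2.9 of \cite{KRW} serve there as steps towards exponential convergence. Here they are consequences of what has been proved.

\begin{corollary}[Gauge bound, marginal convergence and representation]
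Let Assumption~\ref{ass:main} hold.
\begin{enumerate}
\item[(a)] The potentials $\psi^n$ are bounded on $\Y$ modulo affine functions, uniformly in $n$.
\item[(b)] Let $\mu_n$ be the first marginal of $\pi^{n+1,n+1}$. Then $H(\mu_n\mid\mu)$, $H(\mu\mid\mu_n)$, $H(\nu_n\mid\nu)$ and $H(\nu\mid\nu_n)$ tend to zero.
\item[(c)] If $c$ is uniformly Lipschitz in each variable, there are Lipschitz functions $\varphi^\star,h^\star$ on $\X$ and $\psi^\star$ on $\Y$ such that
\[
\frac{\mathrm d\pi^\star}{\mathrm dR}(x,y)=\exp\bigl(-\varphi^\star(x)-\psi^\star(y)-h^\star(x)\cdot(y-x)\bigr)\qquad R\text{-almost everywhere}.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
(a) Fix $x_0\in\X$. The function $\psi^n-\ell^{n+1}_{x_0}=-\log p_n(x_0,\cdot)-c(x_0,\cdot)$ is bounded by $\log A+C_c$.

(b) Section~\ref{sec:convergence} shows that $p_n$ and $k_n$ both converge to $p^\star$ in $L^2$. Their marginal densities therefore converge to $1$ in $L^2$, and \eqref{eq:L2} applies.

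(c) As $\Y$ lies in no hyperplane, $\|\cdot\|_\nu:=\|\cdot\|_{L^2(\nu)}$ is a norm on the finite-dimensional space of affine functions. In particular, $|\nabla a|\le C\|a\|_\nu$ on that space. Given $n$ and $x,x'\in\X$, put $a:=\ell^{n+1}_x-\ell^{n+1}_{x'}$ and $r:=c(x,\cdot)-c(x',\cdot)$. By the mean value theorem, $p_n(x,\cdot)-p_n(x',\cdot)=(a-r)\xi$ for a function $\xi$ with values in $[1/A,A]$. Integrating against $a\,\nu$ and using \eqref{eq:rows}, we find
\[
C\|a\|_\nu|x-x'|\ge a(x)-a(x')=\int a(a-r)\,\xi\dd\nu\ge A^{-1}\|a\|_\nu^2-A\|a\|_\nu\|r\|_\nu .
\]
Since $\|r\|_\nu$ is at most a constant times $|x-x'|$, so is $\|a\|_\nu$, uniformly in $n$.

The maps $x\mapsto a^n_x:=\ell^{n+1}_x-\ell^{n+1}_{x_0}$ are therefore equi-Lipschitz, and they vanish at $x_0$. A subsequence converges uniformly to a Lipschitz map $x\mapsto a_x$ with values in the affine functions. By \eqref{eq:columns},
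\[
k_n(x,y)=\frac{e^{a^n_x(y)-c(x,y)}}{\int e^{a^n_z(y)-c(z,y)}\,\mu(\mathrm dz)} .
\]
Passing to the limit gives the representation, with the Lipschitz functions
\[
\varphi^\star(x):=-a_x(x),\qquad h^\star(x):=-\nabla a_x,\qquad
\psi^\star(y):=\log\int e^{a_z(y)-c(z,y)}\,\mu(\mathrm dz).\qedhere
\]
\end{proof}

\begin{thebibliography}{15}

\bibitem{ADM}
O.~Deniz Akyildiz, Pierre Del Moral, and Joaqu\'in Miguez.
\newblock On the contraction properties of Sinkhorn semigroups.
\newblock arXiv preprint arXiv:2503.09887, 2025.

\bibitem{BHP}
Mathias Beiglb\"ock, Pierre Henry-Labord\`ere, and Friedrich Penkner.
\newblock Model-independent bounds for option prices---a mass transport approach.
\newblock \emph{Finance and Stochastics}, 17(3):477--501, 2013.

\bibitem{BNT}
Mathias Beiglb\"ock, Marcel Nutz, and Nizar Touzi.
\newblock Complete duality for martingale optimal transport on the line.
\newblock \emph{The Annals of Probability}, 45(5):3038--3074, 2017.

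\bibitem{BLS}
Giorgia Bifronte, Armand Ley, and Maxime Sylvestre.
\newblock On the linear convergence of SISTA for entropic martingale optimal transport.
\newblock arXiv preprint arXiv:2610.26504, 2026.

\bibitem{CMS}
Guillaume Carlier, Hugo Malamut, and Maxime Sylvestre.
\newblock Weak optimal transport with moment constraints: constraint qualification, dual attainment and entropic regularization.
\newblock arXiv preprint arXiv:2511.16211, 2025.

\bibitem{CBL}
Nicol\`o Cesa-Bianchi and G\'abor Lugosi.
\newblock Worst-case bounds for the logarithmic loss of predictors.
\newblock \emph{Machine Learning}, 43(3):247--264, 2001.

\bibitem{CCRW}
Fan Chen, Giovanni Conforti, Zhenjie Ren, and Xiaozhen Wang.
\newblock Convergence of Sinkhorn's algorithm for entropic martingale optimal transport problem.
\newblock \emph{Mathematics of Operations Research}, 2026. arXiv:2407.14186.

\bibitem{Csiszar}
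Imre Csisz\'ar.
\newblock $I$-divergence geometry of probability distributions and minimization problems.
\newblock \emph{The Annals of Probability}, 3(1):146--158, 1975.

\bibitem{DeMarch}
Hadrien De March.
\newblock Entropic approximation for multi-dimensional martingale optimal transport.
\newblock arXiv preprint arXiv:1812.11104, 2018.

\bibitem{EL}
Stephan Eckstein and Aziz Lakhal.
\newblock Exponential convergence of general iterative proportional fitting procedures.
\newblock \emph{SIAM Journal on Optimization}, 36(2):912--937, 2026.

\bibitem{GHT}
Alfred Galichon, Pierre Henry-Labord\`ere, and Nizar Touzi.
\newblock A stochastic control approach to no-arbitrage bounds given marginals, with an application to lookback options.
\newblock \emph{The Annals of Applied Probability}, 24(1):312--336, 2014.

\bibitem{KRW}
Anna Kazeykina, Zhenjie Ren, and Hecheng Wang.
\newblock Exponential convergence of Sinkhorn algorithm for entropy martingale optimal transport.
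\newblock arXiv preprint arXiv:2609.18850, 2026.

\bibitem{NW}
Marcel Nutz and Johannes Wiesel.
\newblock On the martingale Schr\"odinger bridge between two distributions.
\newblock arXiv preprint arXiv:2401.05209, 2024.

\bibitem{Raginsky}
Maxim Raginsky.
\newblock Strong data processing inequalities and $\Phi$-Sobolev inequalities for discrete channels.
\newblock \emph{IEEE Transactions on Information Theory}, 62(6):3355--3389, 2016.

\bibitem{Shtarkov}
Yuri M. Shtarkov.
\newblock Universal sequential coding of single messages.
\newblock \emph{Problems of Information Transmission}, 23(3):175--186, 1987.

\end{thebibliography}

\end{document}
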